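\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{On the equivalence of elliptic, trigonometric and rational boundaries for Richardson--Gaudin systems of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Richardson--Gaudin systems obtained from the classical reflection equation, for any simple Lie algebra, any representations and any meromorphic reflection matrix. We give a necessary and sufficient condition for such a system to be equivalent to a boundary system of prescribed elliptic, trigonometric or rational type. It follows that an elliptic system whose reflection matrix is invertible at two half-periods is equivalent to a trigonometric system, to a rational system, and to elliptic systems of every modulus. Under regularity assumptions, a trigonometric system is equivalent to a rational one exactly when one of two associated involutions is trivial or of Hermitian type. For $sl(2)$, and for no other algebra, every boundary system is equivalent to a rational one. Finally, we prove that the twisted-periodic trigonometric system, with a sector-dependent twist, is a boundary system for $sl(2)$, $sl(3)$ and $sl(4)$, and in no other case.
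\end{abstract}

\tableofcontents

\section{Introduction}

Integrable boundary conditions have been described by the reflection equation since the work of Cherednik \cite{c84} and Sklyanin \cite{s87,s88} in the 1980s. The quasi-classical limit of Sklyanin's Boundary Quantum Inverse Scattering Method (BQISM) produces commuting operators of Richardson--Gaudin type \cite{dahog02,h95}. Skrypnyk showed that these are governed by a classical $r$-matrix that is not skew-symmetric, built from the bulk $r$-matrix and the reflection matrix \cite{s07b}. Bulk $r$-matrices are elliptic, trigonometric or rational \cite{bd82}, so one might expect three separate classes of boundary systems.

In 2014 Lukyanenko, Isaac and Links \cite{lil14}, extending observations in \cite{dahog02}, found that the classes overlap. They treated $sl(2)$, with spin $1/2$ and diagonal reflection matrices. In that case a variable change, a rescaling and a local basis transformation identify the trigonometric boundary system with the rational one, and also with the twisted-periodic trigonometric system. They asked about non-diagonal reflection matrices and a possible link with elliptic parametrisations, about higher spin, and about higher rank.

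Later work has dealt with particular models. The rational spin-$1/2$ system with non-diagonal boundaries was reduced by similar transformations in \cite{lil16}. Fully anisotropic rank-one systems were studied in \cite{cdbf19,s19}. Caudrelier and Cramp\'e \cite{cc19} found boundary $r$-matrices that reduce to the standard rational one. Separately, Cherednik \cite{c83}, Burban and Galinat \cite{bg18} and Abedin \cite{a21} described $r$-matrices by sheaves of Lie algebras on curves, and Burban and Henrich \cite{bh15} used this description to degenerate elliptic bulk $r$-matrices. As far as we know, it has not been determined which types of bulk $r$-matrix can produce a given boundary system.

We answer this question for every simple Lie algebra. A boundary system determines a Lie algebra over a polynomial ring $\C[x]$, whereas the bulk $r$-matrix belongs to a curve $y^2=q(x)$ with $q$ quartic. We show that the zeros of $q$ can be moved and merged without changing the boundary system, subject only to local conditions at finitely many points. Computing these conditions extends the equivalences of \cite{lil14} to elliptic systems and to higher rank, and also shows where they fail.

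Section 2 sets up the conserved operators and the notion of equivalence, and recovers the diagonal $sl(2)$ case. Section 3 proves the general criterion. Section 4 applies it to the elliptic, trigonometric, $sl(2)$ and twisted-periodic systems. Section 5 contains concluding remarks, and the Appendix completes one proof by excluding $so(5)$.

\section{The BQISM in the quasi-classical limit}

Let $\g$ be a complex simple Lie algebra with Killing form $(\ ,\ )$ and orthonormal basis $e_i$, and put $\Omega=\sum e_i\ot e_i$. We let a tensor act on $X\in\g$ by $(a\ot b)X=(a,X)\,b$.

\subsection{Conserved operators}

An \textit{$r$-matrix} is a function $\rho(u,v)=\Omega/(u-v)+\rho_0(u,v)$, with $\rho_0$ holomorphic near a point $(u_0,u_0)$ and valued in $\g\ot\g$, such that
\begin{equation}\label{cybe}
[\rho(u_1,v)X,\rho(u_2,v)Y]=\rho(u_2,v)[\rho(u_1,u_2)X,Y]+\rho(u_1,v)[X,\rho(u_2,u_1)Y]
\end{equation}
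for all $X,Y\in\g$. In tensor notation this is $[\rho_{13},\rho_{23}]+[\rho_{12},\rho_{23}]+[\rho_{13},\rho_{21}]=0$. When $\rho_{21}(v,u)=-\rho_{12}(u,v)$ it is the classical Yang--Baxter Equation. A \textit{field} is a holomorphic $\g$-valued function $c$ with
$[\rho_{12}(u,v),c_2(v)]=[\rho_{21}(v,u),c_1(u)]$.

Take $\mathcal L$ finite-dimensional irreducible representations of $\g$ and distinct inhomogeneities $\eps_j$. Write $\rho_0=\sum\rho_0^{il}\,e_i\ot e_l$. The operators
\begin{equation}\label{tau}
\tau_j=\sum_{k\neq j}^{\mathcal L}\rho_{jk}(\eps_j,\eps_k)+\frac12\sum_{i,l}\rho_0^{il}(\eps_j,\eps_j)\,(e_ie_l+e_le_i)_j+c(\eps_j)_j
\end{equation}
commute with each other \cite{s06,s07a}. They form the \textit{Richardson--Gaudin system} of $\rho$.

Two $r$-matrices, and their systems, are \textit{equivalent} if locally
\begin{equation}\label{equiv}
\tilde\rho(u,v)=f'(u)\,\big(\Phi(u)\ot\Phi(v)\big)\,\rho(f(u),f(v)),
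\end{equation}
where $f$ is a change of coordinate and $\Phi$ is holomorphic with values in $\Aut\g$. Fields then correspond under $\tilde c(u)=f'(u)\Phi(u)c(f(u))$. Expanding (\ref{equiv}) at $v=u$ gives
$$
\tilde\rho_0=f'\,(\Phi\ot\Phi)\rho_0+\frac{f''}{2f'}\,\Omega-(1\ot\Phi'\Phi^{-1})\Omega .
$$
The last tensor is skew and does not contribute to (\ref{tau}). After applying a constant automorphism to $\rho$ we may suppose that $\Phi(u)=\Ad U(u)$. With $U=U(\eps_1)\ot\dots\ot U(\eps_{\mathcal L})$ we obtain
\begin{equation}\label{tauequiv}
\tilde\tau_j(\eps_1,\dots,\eps_{\mathcal L})=f'(\eps_j)\,U\,\tau_j\big(f(\eps_1),\dots,f(\eps_{\mathcal L})\big)\,U^{-1}+\text{const}.
\end{equation}
This is the equivalence used in \cite{lil14}, now valid for all representations and all $\mathcal L$ at once.

\subsection{Boundary construction}\label{sec:boundary}

A \textit{bulk $r$-matrix} is a skew-symmetric $r$-matrix of the form $r(u-v)$. We use the following results of Belavin and Drinfel'd \cite{bd82}.
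\begin{itemize}
\item The function $r$ is meromorphic on $\C$, and its poles form a discrete subgroup $\Gamma$. For $\gamma\in\Gamma$ there is $E_\gamma\in\Aut\g$ with $r(u+\gamma)=(E_\gamma\ot1)r(u)=(1\ot E_\gamma^{-1})r(u)$.
\item If $\Gamma$ has rank $2$, then $r$ is elliptic, $\g=sl(n)$, and all $E_\gamma$ are inner.
\item If $\Gamma$ has rank $1$ or $0$, then a transformation (\ref{equiv}) with $f(u)=u$ and $\Phi$ entire makes $r$ a rational function of some $e^{ku}$, or of $u$, respectively.
\end{itemize}
We always take $r$ in this form. Its \textit{type} is elliptic, trigonometric or rational according as $\Gamma$ has rank $2$, $1$ or $0$. In the trigonometric case we scale $u$ so that $\Gamma=i\pi\mathbb Z$.

A \textit{boundary datum} is a bulk $r$-matrix together with a meromorphic function $\sigma$ on $\C$, valued in $\Aut\g$, such that
\begin{equation}\label{rbar}
\bar r(u,v)=r(u-v)-(\sigma(u)\ot1)\,r(-u-v)
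\end{equation}
satisfies the \textit{classical reflection equation}
\begin{equation}\label{re}
(1\ot\sigma(v))\,\bar r(u,-v)=\bar r(u,v).
\end{equation}
For $\sigma(u)=\Ad K(u)$, equation (\ref{re}) is the first-order term of the quantum reflection equation. The function $\bar r$ is an $r$-matrix \cite{cc19,s07b}. According to the type of $r$, we call its system \textbf{Ell.\ BQISM}, \textbf{Trig.\ BQISM} or \textbf{Rat.\ BQISM}. We consider $\bar r$ near a \textit{generic} point $u_0$, meaning that $2u_0\notin\Gamma$ and $\sigma$ is holomorphic at $\pm u_0$.

The reflection $u\mapsto-u$ has four, two or one \textit{fixed points} $u_*$ on $\C/\Gamma$. If $\sigma$ is holomorphic at $u_*$ we put
\begin{equation}\label{theta}
\theta=\sigma(u_*)E_{2u_*}^{-1}.
\end{equation}
We will see that $\theta^2=1$. Let $\g=\kk\oplus\m$ be the decomposition into the $+1$ and $-1$ eigenspaces of an involution. We call the involution \textit{Hermitian} if it is the identity or if $\m$ is a reducible $\kk$-module. In that case $\m=\m_+\oplus\m_-$, where $\m_\pm$ are abelian, isotropic $\kk$-modules. All inner involutions of $sl(n)$ are Hermitian. Every $\g\neq sl(2)$ has a non-Hermitian involution: the one fixing $sp(2)\oplus sp(2n-2)$ if $\g=sp(2n)$, and the Chevalley involution otherwise. See \cite{h78} for these facts.

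\subsection{Twisted-periodic construction}

Write $\g=\n_-\oplus\h\oplus\n_+$, and let $\Pi$ be the skew tensor acting as $-1,0,1$ on the three summands. The standard trigonometric bulk $r$-matrix is $\coth(u)\,\Omega+\Pi$, and a twist is a constant field in $\h$. In \cite{lil14} the twist is allowed to depend linearly on the conserved total weight. By (\ref{tau}) this amounts to using
\begin{equation}\label{periodic}
\rho_\kappa(u,v)=\coth(u-v)\,\Omega+\Pi+\kappa,\qquad \kappa\in\h\ot\h .
\end{equation}
We call the corresponding systems \textbf{Trig.\ QISM}.

\subsection{Diagonal $sl(2)$ case}

Put $\omega(u)=\sinh u$ or $\omega(u)=u$, and $w(u)=\omega(u+\xi)\omega(u-\xi)$. Up to an overall factor, the trigonometric and rational operators of \cite{lil14} are (\ref{tau}) with $c\propto (w'/w)S^z$ and
$$
4\bar r(u,v)=\frac{w'(u)}{w(u)-w(v)}\left(2S^z\ot S^z+\frac{\omega(v+\xi)}{\omega(u+\xi)}S^+\ot S^-+\frac{\omega(v-\xi)}{\omega(u-\xi)}S^-\ot S^+\right).
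$$
Following that paper, multiply $S^\pm$ by $(\omega(u+\xi)/\omega(u-\xi))^{\pm1/2}$ and take $\frac12\ln w$ as the new variable. For both choices of $\omega$ the result is
$$
2\big(\coth(u-v)+1\big)S^z\ot S^z+\frac{S^+\ot S^-+S^-\ot S^+}{\sinh(u-v)},
$$
which a further diagonal transformation turns into $4\rho_\kappa$. By (\ref{tauequiv}), the equivalences of \cite{lil14} therefore hold for all spins. The general case needs a different method.

\section{Change of the spectral curve}

\subsection{Statement of the criterion}

For an $r$-matrix $\rho$ near $(u_0,u_0)$, let $B$ be the span of the Taylor coefficients at $u=u_0$ of the functions $v\mapsto\rho(u,v)X$. Every principal part at $v=u_0$ is attained by exactly one element of $B$, so $B$ determines $\rho$. By (\ref{cybe}), $B$ is a Lie algebra. An equivalence (\ref{equiv}) acts on it by $F(v)\mapsto\Phi(v)F(f(v))$. This description is standard; see \cite{a21}.

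We say that $\rho$ is \textit{defined on the line} if $xB\subset B$ for some scalar germ $x$ with a simple pole at $u_0$. Subalgebras with this property were studied by Golubchik and Sokolov \cite{gs02}. A germ that vanishes at $u_0$ and preserves $B$ must be zero, as one sees by applying it to an element with a simple pole. Hence the germs preserving $B$ are exactly $R=\C[x]$, and $x$ is unique up to an affine change.

The $R$-module $B$ is then free, with basis $b_i=xe_i+O(1)$. Put
$$
M=B\ot_R\C(x),\qquad Q=\{\varphi\in M:(\varphi,B)\subset R\}.
$$
The form $(\ ,\ )$ is the Killing form of $B$ over $R$, so $B\subset Q$ and $[B,Q]\subset Q$. Let $b^i=e_i/x+O(x^{-2})$ be the dual basis of $Q$. Then
\begin{equation}\label{factor}
\rho(u,v)=\frac{x'(u)}{x(u)-x(v)}\sum_i b^i(u)\ot b_i(v),
\end{equation}
because the right hand side is $\Omega/(u-v)$ plus a holomorphic function, and its Taylor coefficients lie in $B$.

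For a nonzero $q\in R$ put $L=M\oplus yM$ with $y^2=q$. Let $\Theta$ be the involution $y\mapsto-y$ of $L$, and let $\langle F,G\rangle$ be the coefficient of $y$ in $(F,G)$. A \textit{$q$-double} of $B$ is an $R$-lattice $A\subset L$ which is a Lie subalgebra, is self-dual for $\langle\ ,\ \rangle$, and satisfies $A\cap M=B$.

\begin{remark}\label{rem:double}
(i) Let $A$ be a lattice with $A\cap M=B$ and $\langle A,A\rangle\subset R$. Since $\langle M,M\rangle=0$, its Gram matrix is block triangular. Thus $A$ is self-dual exactly when the coefficients of $y$ in its elements make up all of $Q$.

(ii) If $A$ is a $q$-double and $F,G\in A$, the trace of $\ad F\ad G$ over $R$ equals $2\langle yF,G\rangle$. It lies in $R$, so $yA\subset A$. Hence $A$ is an $R[y]$-module, self-dual for $(\ ,\ )$.
\end{remark}

For $p\in\C$ put $t=x-p$, and let a subscript $p$ denote completion at $p$. The same definitions apply over $\C[[t]]$. Define
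$$
S_p=\{m\geq0:\ B_p\text{ has a }t^m\text{-double}\}.
$$
A quartic which is not a square has zeros of multiplicities $(1,1,1,1)$, $(2,1,1)$ or $(3,1)$. We call it elliptic, trigonometric or rational, respectively.

\begin{theorem}\label{thm:main}
An $r$-matrix near $(u_0,u_0)$ is equivalent to the $r$-matrix $\bar r$, at a generic point, of a boundary datum of a given type if and only if it is defined on the line and there is a quartic $q$ of that type with
$$
\ord_p q\in S_p\quad\text{for all }p\in\C .
$$
For any such $q$, the datum can be chosen so that $\C/\Gamma$ is the smooth part of the curve $y^2=q(x)$, including its two points over $x=\infty$.
\end{theorem}

The condition on $q$ says precisely that $B$ has a $q$-double. Indeed, units of $\C[[t]]$ are squares, so $B_p$ has a $q$-double exactly when $\ord_pq\in S_p$. For all but finitely many $p$ we have $Q_p=B_p$, and then $B_p\oplus yB_p$ is a $q$-double. At the remaining points the completions of a lattice can be prescribed freely, and all the defining properties of a double are local. It remains to pass between boundary data and doubles.

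\subsection{From a boundary datum to a double}\label{sec:todouble}

Let $(r,\sigma)$ be a boundary datum and $u_0$ a generic point. According to the type, put $P(u)=\wp(u)$, $\sinh^2u$ or $u^2$, and set
$$
x=\frac1{P(u)-P(u_0)},\qquad y=\frac{dx}{du}.
$$
Now $(P')^2$ is a polynomial in $P$ of degree $3$, $2$ or $1$ with simple zeros. Hence $y^2=q(x)$, where $q$ is a quartic of the same type as $r$. Its simple zeros are the images of the fixed points. Its multiple zero, if any, is the image of $u=\infty$.

Let $L$ be the Lie algebra of $\g$-valued functions of the same class as $r$ (elliptic, rational in $e^{kv}$, or rational) with $F(v+\gamma)=E_\gamma F(v)$. Put $(\Theta F)(v)=\sigma(v)F(-v)$. The space $B$ of $\bar r$ lies in $L$, and by (\ref{re}) it is fixed pointwise by $\Theta$. The elements $\bar r(u_0,v)e_i$ of $B$ are linearly independent at generic $v$, so they form a basis of $L$ over $\C(x,y)$. Hence $\Theta$ is an involution of $L$, and $L=M\oplus yM$ with $M=L^\Theta$.

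Let $A\subset L$ be the span of the Taylor coefficients of $v\mapsto r(u-v)X$ at $u=u_0$ and at $u=-u_0$. We show that $A$ is a $q$-double of $B$.

By (\ref{cybe}), $A$ is a Lie algebra. Every pair of principal parts at $\pm u_0$ is attained by exactly one of its elements. Clearly $B\subset A\cap M$. Conversely, subtracting an element of $B$ makes any element of $A\cap M$ regular at $u_0$. It is then regular at $-u_0$ by $\Theta$-invariance, and so it is zero. Thus $A\cap M=B$.

By skew-symmetry, the residues of $(r(u_1-v)X,r(u_2-v)Y)$ at $v=u_1$ and $v=u_2$ cancel. Therefore
\begin{equation}\label{res}
\big(\mathrm{res}_{u_0}+\mathrm{res}_{-u_0}\big)(F,G)\,dv=0\qquad(F,G\in A).
\end{equation}
Conversely, if $F\in L$ satisfies (\ref{res}) for all $G\in A$, then $F\in A$. To see this, subtract the element of $A$ with the same principal parts. The difference is regular at $\pm u_0$ and orthogonal to all principal parts, so it vanishes.

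In the trigonometric and rational cases we claim that $(F,G)$ is bounded at infinity for $F,G\in A$. The elements of $A$ have poles at infinity of order at most that of $r$. All powers of $T=\ad F\ad G$ preserve $A$, which contains a basis of $L$. So the matrices $T^k$ have poles of order bounded independently of $k$. The eigenvalues of $T$ are therefore bounded, and so is its trace $(F,G)$.

In all three cases, then, the odd part $y\langle F,G\rangle$ of $(F,G)$ is singular only at $\pm u_0$. Thus the rational function $\langle F,G\rangle$ of $x$ has at most one finite pole, a simple one at the multiple zero of $q$. The left hand side of (\ref{res}) equals $2\,\mathrm{res}_{x=\infty}\langle F,G\rangle\,dx$, so this pole is absent. Together with the converse statement above, this gives
$$
A=\{F\in L:\langle F,A\rangle\subset R\}.
$$
In particular $A$ is an $R$-module. It is generated by its elements with at most simple poles at $\pm u_0$, so it is a lattice. Hence $B=A\cap M$ is an $R$-module and $A$ is a $q$-double. This proves the necessity in Theorem \ref{thm:main}.

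\subsection{From a double to a boundary datum}

Now let $\rho$ be defined on the line, and let $A$ be a $q$-double, where $q$ is a quartic which is not a square. We use an explicit form of the geometric construction of $r$-matrices \cite{a21,bg18,c83}, keeping track of $\Theta$.

Let $C$ be the smooth part of $y^2=q(x)$, including the two points over $x=\infty$. The integral $u=\int dx/y$, taken from a simple zero of $q$, identifies $C$ with $\C/\Gamma$. Here $\Gamma$ has rank $2$, $1$ or $0$ according to the type of $q$, and $y\mapsto-y$ becomes $u\mapsto-u$.

By Remark \ref{rem:double}(ii), $A$ defines a bundle of Lie algebras on the finite part of $C$ whose fibres have nondegenerate Killing form. We extend it over $x=\infty$ using the given realisation of $M$ by $\g$-valued germs. Semisimple Lie algebras are rigid, so this bundle is locally trivial with fibre $\g$. Its pull-back to $\C$ is trivial, since holomorphic principal bundles on $\C$ are trivial \cite{g58}. In a trivialisation the elements of $L$ become meromorphic $\g$-valued functions on $\C$. Moreover $(\Theta F)(u)=\sigma(u)F(-u)$, where the meromorphic $\Aut\g$-valued function $\sigma$ is defined by $\sigma(u)b_i(-u)=b_i(u)$.

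Choose $a^i=J^i+yb^i\in A$ with $J^i\in M$. Subtracting elements of $B$, we make each $J^i$ regular at $x=\infty$. The polynomial $\langle a^i,a^l\rangle=(J^i,b^l)+(b^i,J^l)$ is then $O(1/x)$, so it vanishes. Equivalently,
\begin{equation}\label{Jskew}
\sum_i\big(J^i\ot b_i+b_i\ot J^i\big)=0 .
\end{equation}
Define
\begin{equation}\label{bulk}
r(u,v)=\frac{\sum_i\big(a^i(u)\ot b_i(v)+b_i(u)\ot a^i(v)\big)}{2\,\big(x(u)-x(v)\big)} .
\end{equation}
This is skew-symmetric. By (\ref{Jskew}) the numerator vanishes at $v=-u$ and equals $2y\,\Omega$ at $v=u$. Also $a^i$ and $b_i$ are $O(x)$ at $x=\infty$. So $r$ has poles exactly on $u-v\in\Gamma$, with residue $\Omega$ at $u=v$.

Fix generic $u_1,u_2$ and consider the difference of the two sides of (\ref{cybe}) for $r$. Since $A$ is a Lie algebra with basis $a^i,b_i$, this difference is $\sum(\alpha_ia^i+\beta^ib_i)$, where $\alpha_i,\beta^i\in\C(x)$ have finite poles at most at $x(u_1)$ and $x(u_2)$. Its residues at $v=u_1,u_2$ cancel, so it is regular on $C$ and the $\alpha_i,\beta^i$ are polynomials. Regularity at both points over $x=\infty$ gives $\alpha_i=0$, from the $\Theta$-odd part, and then $\beta^i=0$. Thus $r$ satisfies (\ref{cybe}).

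We bring $r$ to difference form by the argument of \cite{bd83}. Let $z(u)$ be the image of the regular part $r_0(u,u)$ under the Lie bracket; it is entire. In the classical Yang--Baxter Equation, apply the bracket to the last two factors and let their arguments coincide. Writing $r=\sum X_k\ot Y_k$, we get
$$
\sum_{k,l}[X_k,X_l]\ot[Y_k,Y_l]+\partial_vr+[r,1\ot z(v)]=0 .
$$
Exchange the two factors and the two arguments, and subtract. This gives
$$
(\partial_u+\partial_v)r=[z(u)\ot1+1\ot z(v),r].
$$
Changing the trivialisation by the entire solution of $\Phi'=-\Phi\ad z$, $\Phi(0)=1$, therefore makes $r$ a function of $u-v$. It is a bulk $r$-matrix with pole set $\Gamma$, so it has the same type as $q$.

Finally, $\Theta b_i=b_i$ and $a^i-\Theta a^i=2yb^i$. Hence (\ref{rbar}) becomes
$$
\bar r(u,v)=\frac{y(u)}{x(u)-x(v)}\sum_ib^i(u)\ot b_i(v).
$$
This satisfies (\ref{re}), and by (\ref{factor}) it is equivalent to $\rho$. The proof of Theorem \ref{thm:main} is complete.

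\subsection{Local conditions}

An \textit{order} is a lattice which is a Lie subalgebra; orders were used to study rational $r$-matrices by Stolin \cite{s91}. By Remark \ref{rem:double}(ii):
\begin{itemize}
\item $0\in S_p$ exactly when $B_p=A\cap A'$ for two self-dual orders $A,A'\subset M_p$;
\item $1\in S_p$ exactly when $B_p=A\cap M_p$ for a self-dual $\C[[t^{1/2}]]$-order $A$ in $M_p\oplus t^{1/2}M_p$.
\end{itemize}
Here self-duality refers to the Killing form.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(a)] If $m\in S_p$, then $m+2\in S_p$.
\item[(b)] If $t^m[Q_p,Q_p]\subset B_p$, then $m\in S_p$. In particular, for all but finitely many $p$ the set $S_p$ contains every $m\ge0$.
\item[(c)] Let $p$ be the image of a fixed point of a boundary datum at which $\sigma$ is holomorphic. Then $S_p$ contains every $m\geq1$, and it contains $0$ if and only if the involution (\ref{theta}) is Hermitian.
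\item[(d)] Let $p$ be the image of $u=\infty$ for a trigonometric datum with $r$ and $\sigma$ bounded as $\mathrm{Re}\,u\to\pm\infty$. Then $3\in S_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $A$ is a $t^m$-double, then $B_p+tA$ is a $t^{m+2}$-double, with $ty$ in place of $y$, by Remark \ref{rem:double}(i).

(b) Take $A=B_p\oplus yQ_p$.

(c) Put $s=u-u_*$, so that $\C[[t]]=\C[[s^2]]$. The double of Section \ref{sec:todouble} has $A_p\subset\g[[s]]$, and equality holds because both are self-dual. We have
$$
(\Theta F)(s)=\sigma(u_*+s)E_{2u_*}^{-1}F(-s),
$$
so $\theta^2=1$. Write $\Theta=\Psi\Theta_0$, where $(\Theta_0F)(s)=\theta F(-s)$ and $\Psi=1+O(s)$. From $\Theta^2=1$ we get $\Theta_0\Psi\Theta_0=\Psi^{-1}$, and so $\Theta=\Psi^{1/2}\Theta_0\Psi^{-1/2}$. Hence, up to isomorphism,
$$
B_p=\kk[[t]]\oplus s\,\m[[t]],\qquad Q_p=\kk[[t]]\oplus s^{-1}\m[[t]].
$$
Part (b) gives every $m\geq1$. If $\theta$ is Hermitian, then $B_p$ is the intersection of the two self-dual orders
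$$
\kk[[t]]\oplus s^{\pm1}\m_+[[t]]\oplus s^{\mp1}\m_-[[t]].
$$
Conversely, let $B_p=A\cap A'$ with $A,A'$ self-dual orders. Dualising gives $Q_p=A+A'$. Then $A/B_p$ and $A'/B_p$ are complementary isotropic $\kk$-submodules of $Q_p/B_p\cong\m$. So $\m$ is zero or reducible.

(d) For $F\in A$, both $F$ and $\Theta F$ are bounded at infinity. Hence $y\varphi$ is bounded for every $\varphi\in Q$. Near $p$ the function $y$ is $t$ times a unit, so $t^3([\varphi,\psi],\chi)$ is regular at $p$ for all $\varphi,\psi,\chi\in Q$. This says that $t^3[Q_p,Q_p]\subset B_p$, and (b) applies.
\end{proof}

\section{Equivalences between Richardson--Gaudin systems}

The diagram below shows the connections established in this section. An arrow means that a system at its tail is equivalent to some system at its head, under the hypotheses of the theorem indicated.
$$
\xymatrix@C=7em@R=4em{
\textbf{Ell.\ BQISM}\ar[r]^{\text{Thm \ref{thm:ell}}}\ar[d]_{\text{Thm \ref{thm:ell}}} &
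\textbf{Trig.\ BQISM}\ar[dl]_{\text{Thm \ref{thm:trig}}}\\
\textbf{Rat.\ BQISM} &
\textbf{Trig.\ QISM}\ar[l]^{\text{Thm \ref{thm:per}}}\ar[u]_{\text{Thm \ref{thm:per}}}
}
$$
We use repeatedly that $\ord_pq\in S_p$ for the quartic $q$ of the datum we start from. The letters $\zeta,\zeta'$ denote generic complex numbers, at which Lemma \ref{lem:local}(b) allows any multiplicity. The proofs of inequivalence apply at every generic base point.

\subsection{Elliptic, trigonometric and rational BQISM equivalence}

\begin{theorem}\label{thm:ell}
Let $(r,\sigma)$ be an elliptic datum with $\sigma=\Ad K$, and suppose that $\sigma$ is holomorphic at two or more of the four fixed points. Then its system is equivalent to a \textbf{Rat.\ BQISM} system, to a \textbf{Trig.\ BQISM} system, and to an \textbf{Ell.\ BQISM} system on any prescribed elliptic curve.
\end{theorem}

\begin{proof}
Here $\g=sl(n)$, and the involutions at the two given fixed points are inner, hence Hermitian. Let $p_1,p_2$ be the images of the other two fixed points. By Lemma \ref{lem:local}(c), $0\in S_p$ for all $p\neq p_1,p_2$. By Lemma \ref{lem:local}(a), $S_{p_1}$ and $S_{p_2}$ contain $1$ and $3$. So Theorem \ref{thm:main} applies to
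$$
(x-p_1)^3(x-p_2),\qquad (x-p_1)(x-p_2)(x-\zeta)^2,\qquad (x-p_1)(x-p_2)(x-\zeta)(x-\zeta').
$$
In the last case, prescribing the cross-ratio makes $\zeta'$ a M\"obius function of $\zeta$, so both can be kept outside any finite set.
\end{proof}

Thus the elliptic modulus can be removed from these systems, just as $\xi$ was removed in \cite{lil14}.

\subsection{Trigonometric BQISM and rational BQISM equivalence}

\begin{theorem}\label{thm:trig}
Let $(r,\sigma)$ be a trigonometric datum with $\sigma$ holomorphic at both fixed points, and let $\theta_1,\theta_2$ be the two involutions (\ref{theta}). If its system is equivalent to a \textbf{Rat.\ BQISM} system, then $\theta_1$ or $\theta_2$ is Hermitian. The converse holds if $r$ and $\sigma$ are bounded as $\mathrm{Re}\,u\to\pm\infty$.
\end{theorem}

\begin{proof}
Let $p_1,p_2$ be the images of the fixed points and $p_\infty$ the image of infinity. If $\theta_2$ is Hermitian and the datum is bounded, then by Lemma \ref{lem:local}(c) and (d) we may apply Theorem \ref{thm:main} to $(x-p_1)(x-p_\infty)^3$.

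Now suppose that the system is equivalent to a rational one and that neither involution is Hermitian. The rational quartic must vanish at $p_1$ and $p_2$. It has only two distinct zeros, so $0\in S_p$ for all other $p$. Theorem \ref{thm:main} then applies to $(x-p_1)(x-p_2)(x-\zeta)(x-\zeta')$ and gives an elliptic datum $(\tilde r,\tilde\sigma)$. Hence $\g=sl(n)$ and the $\tilde E_\gamma$ are inner.

At $\zeta$ the double is $B_\zeta\oplus yB_\zeta$. So the $b_i$ are a holomorphic frame at the corresponding fixed point, $\tilde\sigma$ is holomorphic there, and the involution (\ref{theta}) is the identity. By connectedness, all values of $\tilde\sigma$ are inner.

The two data give two identifications of $M_{p_1}\oplus t^{1/2}M_{p_1}$ with $\g((t^{1/2}))$. In each, $\Theta$ is the sign change of $t^{1/2}$ composed with an automorphism. The classes of these two automorphisms in the outer automorphism group of $\g$ are conjugate. One is the class of $\theta_1$ and the other is trivial. So $\theta_1$ is an inner involution of $sl(n)$ and is Hermitian, a contradiction.
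\end{proof}

\begin{remark}\label{rem:example}
Every involution $\theta$ occurs. Choose a $\theta$-stable $\h$ with $\h\cap\m$ of maximal dimension, and positive roots such that each $e_\alpha$, $\alpha>0$, is either fixed by $\theta$ or mapped into $\n_-$ \cite{h78}. Take $r(u)=\coth(u)\,\Omega+\Pi$ and $\sigma=\theta$. Then (\ref{re}) reduces to $\big((1-\theta)\ot(1-\theta)\big)\Pi=0$, that is, to $\Pi\m\subset\kk$. This holds because $\m$ is spanned by $\h\cap\m$ and the nonzero vectors $e_\alpha-\theta e_\alpha$, which $\Pi$ maps to $e_\alpha+\theta e_\alpha$. Here $\theta_1=\theta_2=\theta$. So this system is equivalent to a rational boundary system if and only if $\theta$ is Hermitian.
\end{remark}

\subsection{General $sl(2)$ case}

In rank one no hypothesis on $\sigma$ is needed. The subalgebras $B$ for this case were classified by Sokolov \cite{s04}, but we do not need the list.

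\begin{theorem}\label{thm:sl2}
Every boundary system for $sl(2)$ is equivalent to a \textbf{Rat.\ BQISM} system and to a \textbf{Trig.\ BQISM} system. Unless $\bar r$ is equivalent to $\Omega/(u-v)$, it is also equivalent to an \textbf{Ell.\ BQISM} system on any prescribed elliptic curve.
\end{theorem}

\begin{proof}
Choose an orthogonal basis $f_1,f_2,f_3$ of $B_p$. By invariance of the form, $[f_2,f_3]=\mu_1f_1$ and cyclically, with $\mu_i\in\C[[t]]$. Then $(f_1,f_1)=-2\mu_2\mu_3$ and cyclically. Label the basis so that the orders $n_i$ of the $\mu_i$ satisfy $n_1\le n_2\le n_3$.

The local Gram determinant is $-8(\mu_1\mu_2\mu_3)^2$, while $\det(b_i,b_l)$ is monic of degree $6$. So $\det(b_i,b_l)=N^2$ for a cubic $N$ with $\ord_pN=n_1+n_2+n_3$. The elements $\mu_if_i/N$ are a basis of $Q_p$, whence
\begin{equation}\label{NQ}
[B,B]=NQ,\qquad N[Q,Q]=B .
\end{equation}
By Lemma \ref{lem:local}(b), $S_p$ contains every $m\geq\ord_pN$.

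We claim that if $b\in B$ and $q\equiv\frac12(b,b)$ modulo $N$, then
\begin{equation}\label{sl2double}
A=B+\{[b,\varphi]+y\varphi:\varphi\in Q\}
\end{equation}
is a $q$-double, and that the same holds locally. Put $D=\ad b$. In $sl(2)$ we have
$$
[D\varphi,D\psi]+\tfrac12(b,b)[\varphi,\psi]=D^2[\varphi,\psi].
$$
It suffices to check this for $b=2S^z$, where it is immediate. With $\chi=D[\varphi,\psi]$ it gives
$$
[D\varphi+y\varphi,\,D\psi+y\psi]=D\chi+y\chi+\big(q-\tfrac12(b,b)\big)[\varphi,\psi].
$$
For $b'\in B$ we also have
$$
[b',D\varphi+y\varphi]=(D+y)[b',\varphi]-[Db',\varphi].
$$
By (\ref{NQ}), $\chi\in Q$ and the last term in each formula lies in $B$. So $A$ is a subalgebra. Since $D$ is skew, $\langle A,A\rangle\subset R$, and Remark \ref{rem:double}(i) proves the claim. Taking $b=f_3$ shows that $n_1+n_2\in S_p$.

Thus every multiplicity is allowed wherever $\ord_pN\le1$. At most one point $p$ remains. There $S_p$ contains $3$, which allows a rational quartic, and $n_1+n_2\le2$, which allows a trigonometric one. If $n_1+n_2\le1$, elliptic quartics of every cross-ratio are allowed too.

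Otherwise $n_1=n_2=n_3=1$ and $[B,B]=(x-p)B$. The structure constants of the elements $b_i/(x-p)$ are then bounded polynomials, so they are those of the $e_i$. By (\ref{factor}), $\bar r$ is equivalent to $\Omega/(u-v)$ in the coordinate $1/(x-p)$.
\end{proof}

Theorem \ref{thm:sl2} and Remark \ref{rem:example} give the following.

\begin{corollary}
Every \textbf{Trig.\ BQISM} system for $\g$ is equivalent to a \textbf{Rat.\ BQISM} system if and only if $\g=sl(2)$.
\end{corollary}

\begin{remark}\label{rem:xyz}
Take $N=(x-j_1)(x-j_2)(x-j_3)$ with distinct $j_i$, and $b_i=\sqrt{N/(x-j_i)}\,e_i$. Then (\ref{factor}) gives the fully anisotropic system studied in \cite{cdbf19,s19}. For any quartic $q$ which is not a square, put
$$
b=\sum_i\sqrt{2q(j_i)/N'(j_i)}\;b_i,\qquad a^i=[b,b^i]+yb^i .
$$
By (\ref{sl2double}), formula (\ref{bulk}) is an explicit skew-symmetric $r$-matrix producing this system. As the zeros of $q$ merge, it degenerates from elliptic to trigonometric to rational type while the boundary system stays fixed.

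The rational member is not $\Omega/u$. For that bulk $r$-matrix all elements of $B$ vanish at $u=\infty$, whereas here the Gram matrix $(b_i,b_l)$ is nowhere zero. So general rational bulk $r$-matrices are needed in Theorem \ref{thm:sl2}.
\end{remark}

\subsection{BQISM and trigonometric QISM equivalence}\label{sec:per}

\begin{theorem}\label{thm:per}
There is a $\kappa\in\h\ot\h$ for which the \textbf{Trig.\ QISM} system (\ref{periodic}) is equivalent to a boundary system if and only if $\g$ is $sl(2)$, $sl(3)$ or $sl(4)$. In these cases the boundary system can be taken trigonometric or rational. If $\sigma$ is required to be holomorphic at all fixed points, only $sl(2)$ occurs.
\end{theorem}

\begin{proof}
Put $z=e^{2v}$ and $z_0=e^{2u_0}$. The Lie algebra $B$ of $\rho_\kappa$ consists of the rational functions $F(z)$, with poles only at $z_0$, such that
$$
F(0)\in(\kappa+1)H+\n_+,\qquad F(\infty)\in(\kappa-1)H+\n_-
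$$
for some $H\in\h$. Looking at one root component shows that the only possible $x$, up to an affine change, is $1/(z-z_0)$. It takes different values $p_1,p_2$ at $z=0,\infty$. So $xB\subset B$ exactly when the conditions at the two points decouple. This means that $\h=\h_1\oplus\h_2$, with $\kappa=1$ on $\h_1$ and $\kappa=-1$ on $\h_2$. Any such decomposition of $\h$ is possible. Then
\begin{equation}\label{iwahori}
B_{p_1}=\h_1+I,\qquad Q_{p_1}=t^{-1}(\h_1^\perp+I),\qquad I=\n_++t\,\g[[t]],
\end{equation}
where $\h_1^\perp$ is taken in $\h$. The same holds at $p_2$ with $\h_2$ and $\n_-$, and $B_p=\g[[t]]$ elsewhere. By Lemma \ref{lem:local}(b), $S_{p_2}$ contains $2$ and $3$.

\medskip\noindent\textit{Existence.}
It suffices to find $\h_1$ with $1\in S_{p_1}$. We can then use the quartics $(x-p_1)(x-p_2)^2(x-\zeta)$ and $(x-p_1)(x-p_2)^3$.

Let $s^2=t$, and let $v_1,\dots,v_4$ be the standard basis of $\C^4$. Consider the $\C[[s]]$-lattices
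\begin{align*}
\Lambda&=\mathrm{span}(s^{-1}v_1,\ v_2,\ v_3,\ s^{-1}v_2+v_4),\\
\Lambda+\Theta\Lambda&=\mathrm{span}(s^{-1}v_1,\ s^{-1}v_2,\ v_3,\ v_4),\\
\Lambda\cap\Theta\Lambda&=\mathrm{span}(s^{-1}v_1,\ v_2,\ v_3,\ sv_4),
\end{align*}
where $\Theta$ is $s\mapsto-s$. The traceless endomorphisms of $\Lambda$ form a self-dual order. A traceless matrix $X$ over $\C((t))$ which preserves $\Lambda$ also preserves the other two lattices. Comparing entries, $X$ preserves those two exactly when $X\in\h+I$. On their quotient it acts as $\mathrm{diag}(X_{22}(0),X_{44}(0))$. So $X$ preserves $\Lambda$ exactly when $X\in\h_1+I$, where $\h_1=\{H\in\h:H_{22}=H_{44}\}$. This settles $sl(4)$. For $sl(3)$ delete $v_1$, and for $sl(2)$ delete $v_1$ and $v_3$.

\medskip\noindent\textit{Necessity.}
A quartic which is not a square has multiplicity $m\le1$ at one of $p_1,p_2$. By symmetry we may take this point to be $p_1$. If $m=0$, put $s=t$; then $B_{p_1}=D$, where $D=A\cap A'$ for self-dual orders $A,A'$ in $\g((s))$. If $m=1$, put $s=t^{1/2}$; then $B_{p_1}=D^\Theta$, where $D=A\cap A'$ and $A'=\Theta A$.

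By rigidity, a self-dual order is isomorphic to $\g[[s]]$. For the adjoint group $G$, every double coset of $G[[s]]$ in $G((s))$ contains $s^\lambda$ for a dominant coweight $\lambda$ \cite{im65}. So an automorphism of $\g((s))$ carries $A$ to $\g[[s]]$ and $A'$ to $\bigoplus_ks^k\g_k[[s]]$, where $\g=\bigoplus\g_k$ is the grading by some such $\lambda$. In this frame
\begin{equation}\label{Dplus}
D_+:=\{X\in D:(X,D)\subset s\,\C[[s]]\}=s\,\g_0[[s]]\oplus\bigoplus_{k\neq0}s^{\max(k,0)}\g_k[[s]].
\end{equation}
We have $I\subset D_+$. Indeed $(I,B_{p_1})\subset t\,\C[[t]]$, and for $m=1$ the pairing of $I$ with a $\Theta$-odd element of $D$ is an odd power series in $s$.

Let $h$ be the Coxeter number, $\alpha_i$ the simple roots and $\vartheta$ the highest root. Put
$$
Z(t)=\sum_ie_{\alpha_i}+t\,e_{-\vartheta}\in I .
$$
This element is conjugate to $t^{1/h}Z(1)$, and $Z(1)$ is regular semisimple \cite{k59}. On the other hand, by (\ref{Dplus}), conjugation by $s^{-\lambda/2}$ brings $Z(t)$ to the form
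\begin{equation}\label{Y}
s^{1/2}\,Y+O(s),\qquad Y\in\g_1\oplus\g_{-1}.
\end{equation}
Comparing eigenvalues gives $h\le2$ if $m=0$, and $h\le4$ if $m=1$. So $\g$ is $sl(2)$, $sl(3)$, $sl(4)$ or $so(5)$. The Appendix excludes $so(5)$.

Finally, if $m=1$ and $\sigma$ is holomorphic at the fixed point over $p_1$, then $A'=A$. Hence $\lambda=0$ and $Y=0$, and (\ref{Y}) gives $h\le2$.
\end{proof}

\section{Conclusion}

The type of the bulk $r$-matrix is not an invariant of a boundary Richardson--Gaudin system. The types that can occur are determined by the local sets $S_p$, through Theorem \ref{thm:main}. This gives answers to the questions in \cite{lil14} on non-diagonal and elliptic boundaries, higher spin and higher rank. The two equivalences found there have different ranges. The trigonometric--rational equivalence extends to every rank and is controlled by Hermitian involutions. The equivalence with the twisted-periodic system ends at $sl(4)$.

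Several questions remain. Our equivalences concern the quantum operators (\ref{tau}), but the new boundary data solve the classical equations, and we have not shown that they lift to quantum $R$- and $K$-matrices. In higher rank we have not computed $S_p$ for general poles of $\sigma$ at the fixed points, or for data unbounded at infinity, although Theorem \ref{thm:main} still applies to them. Lie superalgebras are not covered, because we use the Killing form and the rigidity of semisimple Lie algebras.

\appendix

\section{Exclusion of $so(5)$}

We keep the notation of Section \ref{sec:per}. For $\g=so(5)$ we have $h=4$, so $m=1$ and $s^{1/2}=t^{1/h}$. By (\ref{Y}), $\ad Y$ has the same characteristic polynomial as $\ad Z(1)$. Hence $Y$ is regular semisimple.

Put $d=\dim\h_1$ and $\nu=\sum_{k>0}\dim\g_k$. We compute $\dim Q_{p_1}/B_{p_1}$ in two ways. By (\ref{iwahori}) it equals $\dim\g+2-2d$. On the other hand, $sQ_{p_1}$ is the $\Theta$-odd part of $A+A'$, and $sB_{p_1}$ is the odd part of $sD$. So
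$$
\dim Q_{p_1}/B_{p_1}=\dim\big((A+A')/D\big)^{\rm odd}+\dim\,(D/sD)^{\rm odd}.
$$
Since $\Theta$ exchanges the summands $A/D$ and $A'/D$, the first term is $\dim A/D=\sum_{k>0}k\dim\g_k$.

For the second term, note that $D_+/sD$ is the direct sum of $(D\cap sA)/sD$ and $(D\cap sA')/sD$. These have dimension $\nu$ and are exchanged by $\Theta$. The eigenvalues of elements of $D_+$ vanish at $s=0$, so $B_{p_1}\cap D_+=I$. Thus the even part of $D/D_+$ is $B_{p_1}/I$, of dimension $d$. The second term is therefore $\dim\g-\nu-d$. Equating the two expressions gives
\begin{equation}\label{count}
\sum_{k>0}(k-1)\dim\g_k=2-d .
\end{equation}

Write $\lambda=(a,b)$ with integers $a\ge b\ge0$. The positive roots take the values $a-b$, $b$, $a$, $a+b$ on $\lambda$. For $a\geq2$ the left hand side of (\ref{count}) is at least $3$. This leaves $(0,0)$, $(1,0)$ and $(1,1)$.

If $\lambda=(0,0)$ or $(1,0)$, then (\ref{count}) gives $d=2$, so $\h\subset A$ in the original frame. Then $A$ is the sum of its $\h$-weight components. Each root component has the form $s^j\C[[s]]e_\alpha$, and the Cartan component is $\h[[s]]$ by self-duality. Hence $\Theta A=A$, which forces $\lambda=0$ and $Y=0$. This contradicts the regularity of $Y$.

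If $\lambda=(1,1)$, then $\g_1\oplus\g_{-1}$ is spanned by the short root vectors. As $5\times5$ matrices its elements are supported on one row and one column, so they have rank at most $2$. A regular semisimple element of $so(5)$ has rank $4$, so this case is also impossible. This completes the proof of Theorem \ref{thm:per}.

\end{document}
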